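\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{Tiling with integer-sided rectangles, one unit square at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Kenyon's results on tiling a simple rectilinear
polygon by rectangles with an integer side. A single lemma yields both the
algorithm that decides tileability and the fact that local moves connect all
tilings.
\end{abstract}

\section{Introduction}
Wagon \cite{Wag} collected fourteen proofs that a rectangle tiled by
rectangles with an integer side has an integer side itself. Kenyon \cite{K}
solved the same problem for an arbitrary simple rectilinear polygon $R$. He gave
an algorithm that decides whether $R$ has such a tiling, and showed that any two
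tilings are related by cutting and merging tiles. We give a simpler proof of both
results (Theorems \ref{decide} and \ref{connect}).

Kenyon's argument follows those for dominos \cite{Thu} and for bars \cite{KK}.
It turns Conway's boundary invariant \cite{CL} into a height function on the
edges of a tiling and pushes the maximum to the boundary. It then removes a tile
beside a highest side and starts again. One has to choose the width of that
tile, follow the components of what remains, prove that the process ends, and run
a further induction to connect the tilings.

We keep the invariant (the first half of the proof of Lemma \ref{label} is
Kenyon's first lemma in other language) and the idea of lowering a tiling by
local moves, but we never remove a tile. We label the tiles by vertices of a
tree, and observe that the tiles in any one branch fill a union of pieces cut
from $R$ by a single unit grid. A one-line recursion computes from $\partial R$
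the pieces that the branch is forced to fill. If it fills more, then it contains
a whole unit square that can be lowered (Lemma \ref{lower}). Both theorems are
read off from this.

Tilings by bars have been studied further, using the tiling group, by R\'emila
\cite{Rem} and Tassy \cite{Tas}. Our recursion plays the role of the formula for
the extremal height function of a domino region (see \cite{PST}), and paths that
stay on one unit grid already occur in Paterson's proof in \cite{Wag}. We have not
found the recursion itself in earlier work. No result from these papers is used
below.

\section{The tree of words}
A {\bf tile} is a closed axis-parallel rectangle with a side of integer length,
and tilings are finite. A {\bf ruling} is a family of lines $x\in c+\Z$ or
$y\in c+\Z$. Each horizontal or vertical segment lies along exactly one ruling. A
{\bf bar} for the ruling $r$ is a rectangle with two opposite sides on consecutive
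lines of $r$. Every tile can be chopped into bars.

Let $s_1,\dots,s_p$ be the sides of $R$ in order, and let $o$ be the ruling of
$s_1$. A {\bf word} is a sequence of rulings $v=r_0r_1\dots r_k$ with
$$r_0=o,\qquad r_i\perp r_{i-1},\qquad r_i\ne r_{i-2}.$$
Write $|v|=k$ and $r(v)=r_k$. If $k\ge1$, the {\bf parent} $v'$ is obtained by
deleting the last letter, and the lines of $r(v)$ and $r(v')$ together form a unit
square grid $\Lambda_v$. Joining each word to its parent gives a tree with root
$o$. (This is the tree on which Kenyon's group $\R/\Z*\R/\Z$ acts.)

For each ruling $r\perp r(v)$, exactly one neighbor of $v$ ends in $r$: it is $v'$
if $v'$ ends in $r$, and $vr$ otherwise. Label $s_1$ with $o$, and label $s_{i+1}$
with the neighbor of the label of $s_i$ that ends in the ruling of $s_{i+1}$.
These labels depend only on $R$, and they form a finite subtree containing $o$.

Given a tiling by bars, call its bars and the sides of $R$ {\bf objects}. The
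tiling is {\bf labelled} if each bar carries a word $w$, is a bar for $r(w)$, and
the following holds for every word $v\ne o$:
\begin{quote}
$(*)$ If two objects share a point outside $\Lambda_v$, then both of their labels
begin with $v$ or neither does.
\end{quote}

\begin{lemma}\label{label}
Every tiling of $R$ by bars can be labelled.
\end{lemma}

\noindent{\bf Proof.} Carry a word along paths in the graph formed by the
boundaries of the bars, using the rule above at each turn. Backtracking has no
effect on the result. Once around a bar we meet rulings $a,b,a,\tilde b,a$. The
words are therefore $v,w,v,\tilde w,v$, since $v$ is the only neighbor of $w$ or of
$\tilde w$ that ends in $a$. As $R$ is simply connected, every closed path is, up
to backtracking, a product of conjugates of boundaries of bars. So if we start
with $o$ on $s_1$, each side of a bar receives a word that does not depend on the
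path. These words agree with the labels on $\partial R$, and sides that meet have
equal or neighboring words. Label each bar with the word $v$ common to its two
sides on $a$.

Suppose two objects share a point $z$. Choose a side of each through $z$ (a side
of $R$ is its own side). We can walk in the tree from one label to the other by
way of the words of these two sides. Each step of this walk starts or ends at a
word whose last ruling passes through $z$. If $z\notin\Lambda_v$, no step is the
edge joining $v$ to $v'$, and this is the only edge that leaves the set of words
beginning with $v$.
\hfill$\Box$
\medskip

\begin{cor}\label{closes}
If $R$ is tileable, the labels of $s_p$ and $s_1$ are neighbors. In particular, a
tileable rectangle has an integer side.
\end{cor}

\noindent{\bf Proof.} The sides $s_p$ and $s_1$ meet at a right angle, so the first
statement is contained in the proof above. If a rectangle has no integer side, its
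four rulings are distinct and the label of $s_4$ is at distance $3$ from $o$.
\hfill$\Box$

\section{The algorithm}
For $v\ne o$, a {\bf $v$-piece} is a connected component of
$R\setminus\Lambda_v$. For a closed set $S\subset R$, let $[S]_v$ be the union of
$S$ and the closures of the $v$-pieces that meet $S$. This set is closed and
contains every $v$-piece that it meets.

Let $S_v$ be the union of the sides of $R$ labelled $v$. Put $M_o=R$, and put
$M_v=\emptyset$ if $v$ labels no side. For the other words, working from the
longest to the shortest, define
\begin{equation}\label{rec}
M_v=\Big[\,S_v\cup\bigcup_{u'=v}M_u\,\Big]_v .
\end{equation}
These sets depend only on $R$. In a labelled tiling, let $P_v$ be the union of the
objects whose labels begin with $v$.

\begin{lemma}\label{lower}
By cutting and merging bars along edges of length $1$, and relabelling, any
labelled tiling can be turned into one with $P_v=M_v$ for all $v$.
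\end{lemma}

\noindent{\bf Proof.} Let $v\ne o$. The set $P_v$ and the union of the remaining
objects are closed and cover $R$, and by $(*)$ they meet only on $\Lambda_v$. So a
$v$-piece that meets $P_v$ lies in $P_v$ and meets none of the remaining objects.
By induction, (\ref{rec}) gives $M_v\subset P_v$.

If equality fails somewhere, take a longest $v$ with $M_v\ne P_v$. Then $v\ne o$,
and $M_v$ contains $S_v$ and $P_u$ for every child $u$ of $v$. So some bar labelled
$v$ is not contained in the closed set $M_v$. Choose a point of this bar outside
$M_v\cup\Lambda_v$, and let $Q$ be its $v$-piece. Since $Q$ misses $M_v$, every
object that meets $Q$ is a bar labelled $v$. In particular $Q$ misses
$\partial R$, so it is a whole open square of the grid $\Lambda_v$.

The bars meeting $Q$ are bars for $r(v)$, so they cross $Q$ from side to side. Cut
off the parts that stick out, and merge the rest into the single square
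$\overline Q$. With all labels inherited, $(*)$ still holds. The square is also a
bar for $r(v')$, and we change its label to $v'$. This can affect $(*)$ only for
the word $v$, and there it does no harm, because the square meets other objects
only on $\Lambda_v$.

The sum over all bars of $\mbox{area}\times|\mbox{label}|$ has dropped by $1$. It
is nonnegative, so after finitely many such steps $P_v=M_v$ for all $v$.
\hfill$\Box$
\medskip

The rulings of the sides of $R$ cut $R$ into finitely many closed rectangles, which
we call {\bf cells}. Each $M_v$ is a union of cells and sides of $R$. The
{\bf word of a cell} is a longest $v$ such that $M_v$ contains the cell, with ties
broken arbitrarily. In the tiling produced by Lemma \ref{lower}, an interior point
of a bar labelled $w$ lies in $M_v=P_v$ exactly when $w$ begins with $v$. So in
that tiling
\begin{equation}\label{agree}
\mbox{each bar is labelled with the word of every cell it overlaps.}
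\end{equation}

Call a cell with word $v$ {\bf wide} if the lines of $r(v)$ are vertical, and
{\bf tall} otherwise. A {\bf run} is a maximal horizontal string of adjacent wide
cells or a maximal vertical string of adjacent tall cells. Its length is measured
along the string.

\begin{thm}\label{decide}
The polygon $R$ can be tiled by rectangles with an integer side if and only if
every run has integer length. In that case the runs are such a tiling.
\end{thm}

\noindent{\bf Proof.} The runs are rectangles that partition $R$, so the condition
is sufficient. Conversely, take a tiling, chop it into bars, and apply Lemmas
\ref{label} and \ref{lower}. By (\ref{agree}), the wide cells cover the same region
as the bars whose labels end in a vertical ruling. These bars have width $1$, so
the length of a wide run is the number of bars that a generic horizontal line
crosses within it. The same argument applies to tall runs.
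\hfill$\Box$
\medskip

The algorithm is therefore to label the sides, evaluate (\ref{rec}), and measure
the runs. Evaluating (\ref{rec}) takes at most $p$ searches through the cells.
\medskip

\noindent{\bf Example.} The following polygon, from \cite{K}, passes the test of
Corollary \ref{closes}. Its vertices are
$$\textstyle(0,0),\ (\frac23,0),\ (\frac23,\frac13),\ (\frac13,\frac13),\
(\frac13,\frac43),\ (-\frac13,\frac43),\ (-\frac13,1),\ (0,1).$$
Let $a,b,c,d,e$ be the rulings containing the lines $y=0$, $x=\frac23$,
$y=\frac13$, $x=\frac13$, $x=0$. The sides are labelled
$$a,\ ab,\ abc,\ abcd,\ abc,\ ab,\ a,\ ae.$$
Here $M_{abcd}$ and $M_{ae}$ are single sides, the cells of $M_{abc}$ are those
above $y=\frac13$, and $M_{ab}=R$. The cells below $y=\frac13$ thus form a wide run
of length $\frac23$, and there is no tiling.

\begin{thm}\label{connect}
Any two tilings of $R$ are related by a sequence of moves, each of which cuts one
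tile into two tiles or merges two tiles into one. Once both tilings have been
chopped into bars, only moves along edges of length $1$ are needed.
\end{thm}

\noindent{\bf Proof.} Chop both tilings into bars and apply Lemmas \ref{label} and
\ref{lower}. By (\ref{agree}), for each $v$ the bars labelled $v$ now cover the
same region in the two tilings. Cut these bars, in both tilings, along every line
perpendicular to $r(v)$ that contains a side of one of them. The two tilings become
equal, and every move is reversible.
\hfill$\Box$
\medskip

\noindent{\bf Remark.} In \cite{K} the moves are said to take place along edges of
integer length. This must be read as allowing a tile to be chopped into bars, as
the proof there does. Indeed, in a $2\times\frac12$ rectangle every edge of integer
length is horizontal, and moves along such edges never produce the tiling by two
$1\times\frac12$ tiles.

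\section{Polyominos}
Fix $m$ and $n$, and let $R$ be a polyomino with simple boundary, to be tiled by
$m\times1$ and $1\times n$ rectangles. Divide the $x$-coordinate by $m$ and the
$y$-coordinate by $n$, so that these rectangles become tiles. Subdividing cells
changes nothing above, so we take the cells to be the rescaled squares of the
polyomino. A run of integer length then splits into copies of one of our two
rectangles, and Theorem \ref{decide} decides the problem. As in \cite{KK} and
\cite{K}, this can be done in time linear in the area.

To see this, keep for each label $v$ a list of cell edges, initially those in
$S_v$. Treat the labels $v\ne o$ in order of decreasing length, removing edges from
the list of $v$ until it is empty. An edge contained in $\Lambda_v$ is passed to
the list of $v'$. For any other edge, each adjacent cell that has no word yet
receives the word $v$, and its four edges join the list of $v$. At the end the
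remaining cells receive the word $o$.

Suppose $R$ is tileable. By induction, all edges on the list of $v$ and all cells
given the word $v$ lie in $M_v$. By Lemma \ref{lower}, the words $w$ for which
$M_w$ contains a given cell are the prefixes of one word. So a cell of $M_v$ that
was given a word earlier was given one beginning with $v$. An edge is discarded
only when the cells beside it have words. Hence, when the list of $v$ is empty, the
search has filled every $v$-piece in (\ref{rec}), and the words assigned are the
correct ones. If $R$ is not tileable, some run has non-integer length whatever
words are assigned.

There are at most $m+n$ rulings, so each side is labelled in constant time. Each
cell lists its edges once. Each list entry is passed on at most twice, because no
ruling belongs to all three of $\Lambda_v,\Lambda_{v'},\Lambda_{v''}$. The total
time is thus linear.

\section{Generalization}
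Kenyon also considers tiles with a side in a given nonzero subgroup $A$ of $\R$. If
$A$ is discrete, rescaling brings us back to $\Z$. Otherwise $A$ is dense. Define
rulings, words and the labels of the sides with $A$ in place of $\Z$.

\begin{thm}
If $A$ is dense, $R$ can be tiled by rectangles with a side in $A$ if and only if
the labels of $s_p$ and $s_1$ are neighbors.
\end{thm}

\noindent{\bf Proof.} The first paragraph of the proof of Lemma \ref{label} uses
only that two opposite sides of each tile lie on one ruling, so the condition is
necessary. For the converse, let $s$ be a side with a longest label $v$.

If $|v|\le1$, all sides parallel to $s_1$ lie on the ruling $o$. The lines
perpendicular to $s_1$ through the vertices of $R$ then cut $R$ into tiles.

If $|v|\ge2$, both sides adjacent to $s$ are labelled $v'$, so the length of $s$ is
in $A$. By density we can push $s$ slightly inward onto a line of $r(v'')$. This
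sweeps out a tile and leaves a simple polygon with the same labels, except that the
label of $s$ has become $v''$. We finish by induction on the total length of the
labels.
\hfill$\Box$

\end{document}
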